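\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{col}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}

\begin{document}
\begin{center}
{\Large The exact worst-case error in quasi synchronization\\
of heterogeneous complex networks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Abstract}
We determine how far apart the nodes of a large, strongly coupled
heterogeneous network can stay. For undirected networks with $m$ nodes,
coupling strength $c$ and algebraic connectivity $\lambda$, the worst
pairwise error is asymptotically $D(\ln m/(4c\lambda))$. The function $D$ is
the diameter of a convex set generated by the uncoupled nonlinear node
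dynamics. For directed networks the constant $4$ becomes $2$. We also replace
the square-root dependence on network size in Chen's quasi synchronization
bound by a logarithm with the optimal constant, and give a necessary and
sufficient condition on the nodes for ultimate boundedness uniformly over all
networks.

\medskip
\noindent Key words: quasi synchronization, heterogeneous network, convex
tube, algebraic connectivity, worst-case error.

\section{Introduction}
Coupled nodes with different dynamics usually cannot synchronize completely.
One therefore asks how small their distances eventually become.

In \cite{Chen}, Chen used the weighted norm of \cite{LuChen} to bound this
error on strongly connected directed networks. At fixed connectivity the
bound grows at least like $\sqrt m$. It also involves the mismatch of the
vector fields along the unknown trajectory, and says nothing unless this
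mismatch is known to be bounded.

In \cite{ZHL,DBL,MBA}, bounded or practical synchronization was derived from
Lyapunov and QUAD conditions. In \cite{PL,LMPL}, boundedness was obtained
from semi-passivity. In \cite{Kim,LS}, stability was required only of the
averaged dynamics, with a gain threshold that depends on the network. In
\cite{JKL}, pairwise errors were estimated directly, under an ultimate
boundedness assumption and conditions on the individual weights. In
\cite{ACF}, linear agents were treated by matrix inequalities whose dimension
is independent of $m$. These results give sufficient conditions and upper
bounds. To our knowledge, the best error that can be guaranteed for given
nonlinear nodes, size and connectivity has not been determined.

We find this error in the strong coupling limit, with matching upper and
lower bounds for each admissible family of nodes (Theorems~\ref{t3}
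and~\ref{t4}). Before that, we prove a logarithmic bound under the hypothesis
of \cite{Chen} (Theorem~\ref{t1}) and characterize the families of nodes
whose networks are uniformly ultimately bounded (Theorem~\ref{t2}).

Several tools are known. Diffusion preserves invariant convex sets
\cite{Wein,CCS}, including moving ones \cite{ChowLu}, and convexity is
necessary in a related viability problem \cite{BQR}. Moving convex sets are
used to enclose reachable sets in \cite{VHC}. Our estimates for $e^{tcA}$ are
standard Dirichlet form computations \cite{DSC}; see \cite{VW} for the decay
of R\'enyi divergences under a Poincar\'e inequality. Trees with stretched
edges attached to a well connected graph were used in \cite{LubSly} to
control mixing times. The main new step is a construction showing that
undirected networks reach the whole convex enclosure of any given nonlinear
dynamics, with $\ln m$ asymptotically as small as their connectivity permits.

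Section 3 describes the model and the convex sets. The results are derived in
Section 4, and Section 5 summarizes them.

\section{Models and basic mathematical concepts}
We consider
\begin{align}\label{model}
\dot x_i=f_i(x_i)+c\sum_{j=1}^m a_{ij}x_j,\qquad x_i\in\R^n,\quad
i=1,\dots,m,
\end{align}
where $m\ge2$, $c>0$, and $A=(a_{ij})$ is irreducible, with nonnegative
off-diagonal entries and zero row sums. Put $Q=cA$ and $P_t=e^{tQ}$, which is
a stochastic matrix. The Euclidean norm is $|\cdot|$, and $B_r$ is the closed
ball of radius $r$ about $0$. A state $x$ lies in a set $K\subset\R^n$ if
every $x_i$ does. Quasi synchronization with error $\delta$ means
\[
\limsup_{t\to\infty}\Delta(x(t))\le\delta,\qquad
\Delta(x)=\max_{i,j}|x_i-x_j|.
\]

Let $\xi$ be the positive left null vector of $A$ with sum $1$, and let
$\underline\xi$ and $\overline\xi$ be its least and greatest entries. Write
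\[
\bar x=\sum_i\xi_ix_i,\qquad \bar f=\sum_i\xi_if_i,\qquad
\|x-\bar X\|_\xi^2=\sum_i\xi_i|x_i-\bar x|^2 .
\]
The \emph{connectivity} $\gamma>0$ is the largest constant such that, for all
$\psi\in\R^m$,
\begin{align}\label{gap}
\mathcal E(\psi):=-\sum_i\xi_i\psi_i(Q\psi)_i
=\frac12\sum_{i,j}\xi_iQ_{ij}(\psi_i-\psi_j)^2
\ge\gamma\sum_i\xi_i(\psi_i-\bar\psi)^2 .
\end{align}
For symmetric $A$ we have $\xi_i=1/m$ and $\gamma=c\lambda$, where $\lambda$
is the least positive eigenvalue of $-A$. In general
$\gamma\ge c|\lambda_2|/(2\overline\xi)$, where $\lambda_2$ is the second
largest eigenvalue of $\Xi A+A^T\Xi$, $\Xi=\mathrm{diag}(\xi)$, as in
\cite{Chen}.

A network is \emph{reversible} if $\xi_ia_{ij}=\xi_ja_{ji}$; symmetric
networks are reversible. We treat two classes together: $\kappa=2$ refers to
all networks, and $\kappa=4$ to reversible ones. Set
\begin{align}\label{tau}
\ell=\ln(1/\underline\xi),\qquad \tau=\frac{\ell}{\kappa\gamma}.
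\end{align}

\paragraph{Node dynamics.}
The $f_i$ are taken from a fixed nonempty family $\F$ which, on each ball,
has a common bound $b>0$ and a common Lipschitz constant $L$. Any finite set
of locally Lipschitz fields qualifies. Let $\G$ be the closed convex hull of
$\F$ for locally uniform convergence. It is compact by the Arzel\`a--Ascoli
theorem. The flow of $f$ is $\varphi^f_t$. A trajectory is \emph{complete} if
it is defined on all of $\R$.

To \emph{truncate to $B_M$} is to compose every field with the nearest point
projection onto $B_M$. This makes $b$ and $L$ global and does not change
solutions that lie in $B_M$.

Let $x$ solve \eqref{model}, let $y$ be a $C^1$ curve, and put
$E_i=|x_i-y_i|$. Suppose $L$ is valid on a ball containing both curves. If
$|\dot y_i-f_i(y_i)-(Qy)_i|\le\epsilon$, the upper right derivative satisfies
\begin{align}\label{dini}
\frac{d^+}{dt}E_i\le LE_i+(QE)_i+\epsilon,
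\end{align}
because $Q_{ij}\ge0$ for $j\ne i$. If this holds for every $i$, then
\begin{align}\label{comp}
E_i(t)\le e^{Lt}\big[(P_tE(0))_i+\epsilon t\big].
\end{align}

Since $\dot{\bar x}=\sum_i\xi_if_i(x_i)$, inequality \eqref{gap} gives, as in
\cite{LuChen,Chen},
\begin{align}\label{mean}
\begin{split}
\frac{d^+}{dt}\|x-\bar X\|_\xi&\le-\gamma\|x-\bar X\|_\xi
+\Big(\sum_i\xi_i|f_i(x_i)|^2\Big)^{1/2},\\
|\dot{\bar x}-\bar f(\bar x)|&\le L\|x-\bar X\|_\xi .
\end{split}
\end{align}
Together with $|\dot{\bar x}|\le b$ and the Arzel\`a--Ascoli theorem, this
yields the following averaging property.
\begin{itemize}
\item[(A)] Take a sequence of networks with $\gamma\to\infty$, and solutions
lying in a fixed ball on intervals $[-t_k,\infty)$ with $t_k\to\infty$. Then
$\|x-\bar X\|_\xi\to0$ locally uniformly in time. Along a subsequence,
$\bar f\to g\in\G$ and $\bar x$ converges locally uniformly to a bounded
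complete trajectory of $g$.
\end{itemize}

\paragraph{Convex tubes.}
A \emph{tube} is a family $(K_t)_{t\ge0}$ of nonempty compact convex sets,
bounded on bounded time intervals, such that $\varphi_h^f$ is defined on
$K_t$ and
\[
\varphi_h^f(K_t)\subset K_{t+h}\qquad(f\in\F,\ t,h\ge0).
\]
Tubes also confine coupled nodes.
\begin{itemize}
\item[(B)] A solution of any network, or a trajectory of any $g\in\G$, that
starts in $K_0$ lies in $K_t$ at every time $t\ge0$.
\end{itemize}
To see this, fix a bounded time interval and truncate to a ball containing
the tube on it. For small $h$ the matrix $I+hQ$ is stochastic, and
\[
x_i(t+h)=\varphi_h^{f_i}\big(((I+hQ)x(t))_i\big)+O(h^2).
\]
Distance to a convex set is a convex function. Hence
$d(t)=\max_i\dist(x_i(t),K_t)$ satisfies $d(t+h)\le e^{Lh}d(t)+O(h^2)$.
Iterating from $d(0)=0$ and letting $h\to0$ gives $d\equiv0$. For a convex
combination $g=\sum\alpha_kf_k$, use
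$\varphi_h^g=\sum\alpha_k\varphi_h^{f_k}+O(h^2)$ in the same way, and then
pass to limits in $\G$.

Let $K$ be a nonempty compact convex subset of the initial set of some tube.
Define
\begin{align}\label{Phi}
\Psi_h(Y)=\co\bigcup_{f\in\F}\varphi_h^f(Y),\qquad
\Phi_t(K)=\overline{\bigcup_{h_1+\dots+h_k=t}\Psi_{h_k}\cdots\Psi_{h_1}(K)},
\end{align}
where the union is over all finite partitions of $[0,t]$, and $\Phi_0(K)=K$.
Refining a partition enlarges the corresponding set, since
$\Psi_{h+h'}(Y)\subset\Psi_h\Psi_{h'}(Y)$. So $\Phi_t(K)$ is convex. It
follows that $(\Phi_t(K))_t$ is the smallest tube whose initial set contains
$K$.

Truncation to a ball containing these sets up to a given time does not change
them up to that time. On such a ball, $\Psi_h$ moves a convex set by at most
$bh$ in the Hausdorff distance $d_H$. Therefore
\begin{align}\label{haus}
d_H(\Phi_t(K),\Phi_{t+h}(K))\le bh .
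\end{align}

For $t>0$, call $z\in\Phi_t(K)$ \emph{regular with $n_0$ stages} if
\begin{align}\label{reg}
z=\varphi_h^f(y),\qquad f\in\F,\quad y\in\Psi_h^{n_0-1}(K),\quad h=t/n_0 .
\end{align}
Any two points of $\Phi_t(K)$ can be approximated by regular points with a
common $n_0$. Indeed, a point of the union in \eqref{Phi} results from
finitely many flows and convex combinations, and depends continuously on the
$h_k$. Round these to rational multiples of $t$, and refine to a common
uniform partition with small step $h$. Finally, every point of
$\Psi_h^{n_0}(K)$ is within $2bh$ of a point \eqref{reg}.

\section{Main results}

\paragraph{A logarithmic bound.}
We begin under the hypothesis of \cite{Chen}. For a solution on $[0,\infty)$,
put $F_i(t)=f_i(x_i(t))$ and
\[
\omega=\limsup_{t\to\infty}\Delta(F(t))\le2\tilde c,\qquad
\tilde c=\limsup_{t\to\infty}\max_i|F_i(t)-J(t)|,
\]
where $J$ is any function. Define
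\[
\chi(t)=\max_i\|P_t(i,\cdot)-\xi\|_1,\qquad
\bar\chi(t)=\tfrac12\max_{i,j}\|P_t(i,\cdot)-P_t(j,\cdot)\|_1 .
\]
Then $\bar\chi\le\min(1,\chi)$. Splitting the difference of two rows into its
positive and negative parts gives $\Delta(P_ty)\le\bar\chi(t)\Delta(y)$. By
variation of constants,
\begin{align}\label{duh}
\limsup_{t\to\infty}\Delta(x(t))\le\omega\int_0^\infty\bar\chi(t)\,dt .
\end{align}

Let $\mu$ be a row vector with zero sum, and put
$\psi_k=(\mu P_t)_k/\xi_k$. Then $\bar\psi=0$ and
$\frac{d}{dt}\sum\xi_k\psi_k^2=-2\mathcal E(\psi)$. By \eqref{gap} and the
Cauchy--Schwarz inequality,
$\|\mu P_t\|_1\le e^{-\gamma t}(\sum\mu_k^2/\xi_k)^{1/2}$. Consequently
\begin{align}\label{mix2}
\chi(t)\le e^{\ell/2-\gamma t},\qquad
\bar\chi(t)\le Ce^{-\gamma t},\qquad C=(2\underline\xi)^{-1/2}\ge1 .
\end{align}

For a reversible network, take $0<\theta\le1$, and put
$\psi_k=P_t(i,k)/\xi_k$ and $U=\sum_k\xi_k\psi_k^{1+\theta}$. Then
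$\dot\psi=Q\psi$, $\bar\psi=1$ and $U(0)\le e^{\theta\ell}$. For $p,q\ge0$,
the Cauchy--Schwarz inequality applied to $\int_q^py^{(\theta-1)/2}dy$ gives
\[
(p-q)(p^\theta-q^\theta)\ge\frac{4\theta}{(1+\theta)^2}
\big(p^{(1+\theta)/2}-q^{(1+\theta)/2}\big)^2 .
\]
Also $\sum\xi_k\psi_k^{(1+\theta)/2}\le1$ by concavity. Hence
\begin{align*}
\dot U&=-\frac{1+\theta}{2}\sum_{j,k}\xi_jQ_{jk}
(\psi_j-\psi_k)(\psi_j^\theta-\psi_k^\theta)\\
&\le-\frac{4\theta}{1+\theta}\,\mathcal E(\psi^{(1+\theta)/2})
\le-\frac{4\theta\gamma}{1+\theta}(U-1).
\end{align*}
Pinsker's inequality and $\ln y\le(y^\theta-1)/\theta$ give
\[
\|P_t(i,\cdot)-\xi\|_1^2\le2\sum_k\xi_k\psi_k\ln\psi_k\le\frac2\theta(U-1).
\]
Therefore
\begin{align}\label{mix4}
\chi(t)\le\sqrt{\frac2\theta}\,
\exp\Big(\frac{\theta\ell}{2}-\frac{2\theta\gamma t}{1+\theta}\Big).
\end{align}
For later use, \eqref{mix2} and \eqref{mix4} with small fixed $\theta$ imply,
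for both values of $\kappa$:
\begin{itemize}
\item[(C)] If $T'>T_0$, then $\chi(T')\to0$ as $\gamma\to\infty$, uniformly
over networks with $\tau\le T_0$.
\end{itemize}

For $C'\ge1$ and $a>0$ we have
$\int_0^\infty\min(1,C'e^{-at})\,dt=(1+\ln C')/a$. Inserting \eqref{mix2} and
\eqref{mix4} into \eqref{duh} proves our first result.

\begin{theorem}\label{t1}
Every solution of \eqref{model} on $[0,\infty)$ satisfies
\begin{align}\label{b1}
\limsup_{t\to\infty}\Delta(x(t))\le\frac{\omega}{\gamma}(1+\ln C)
=\frac{\omega}{2\gamma}(\ell+2-\ln2).
\end{align}
If the network is reversible, then also, for every $0<\theta\le1$,
\begin{align}\label{b2}
\limsup_{t\to\infty}\Delta(x(t))\le
\frac{(1+\theta)\,\omega}{4\gamma}
\Big(\ell+\frac{2+\ln(2/\theta)}{\theta}\Big).
\end{align}
In both classes the error is thus at most $(1+o(1))\,\omega\tau$ as
$\ell\to\infty$ (take $\theta=\ell^{-1/2}$ in \eqref{b2}).
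\end{theorem}

\begin{remark}
The argument of \cite{Chen} gives
$\limsup\|x-\bar X\|_\xi\le\tilde c/\gamma$, and hence the pairwise bound
$2\tilde c\,C/\gamma$. Inequality \eqref{b1} replaces $C$ by $1+\ln C$, so it
is never weaker. The constants $1/2$ and $1/4$ are shown to be optimal in
Remark~\ref{sharp}. (The formula printed in \cite{Chen} has
$\overline\xi/(c|\lambda_2|)$ in place of $1/\gamma$. It needs a further
factor $2$, as two symmetrically coupled nodes with $f_i=\pm1$ show.)
\end{remark}

\paragraph{Networks that fill a tube.}
All our lower bounds come from one construction. Assume that the fields have
been truncated. Fix $\kappa\in\{2,4\}$, $g\in\G$, a compact convex set $K$,
times $0<T'<T$, and regular points $z^1,z^2\in\Phi_{T'}(K)$ with $n_0$
stages.

For every large $m$ we build an $m$-node network with $\xi_i=1/m$, symmetric
if $\kappa=4$. It has a set $\mathcal C$ of nodes called the core. Each node
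has an age $\sigma_i\in[0,T']$ and a label $z_i\in\Phi_{\sigma_i}(K)$. The
following properties will hold, with limits taken as $m\to\infty$.
\begin{itemize}
\item[(P1)] Core nodes have age $0$. Each of $z^1,z^2$ is the label of a node
of age $T'$. Moreover $|\mathcal C|/m\to1$ and $\bar f\to g$.
\item[(P2)] Uniformly over $i\notin\mathcal C$,
\[
f_i(z_i)+(Qz)_i\to0,\quad (Q\sigma)_i\to-1,\quad
\sum_jQ_{ij}(\sigma_j-\sigma_i)^2\to0 .
\]
\item[(P3)] $\gamma\ge\ln m/(\kappa T)$, that is, $\tau\le T$.
\end{itemize}

\emph{Parameters.} For $\rho>1$ put
\[
\gamma_\rho=1-\rho^{-1/2}\quad(\kappa=2),\qquad
\gamma_\rho=\frac{\sqrt\rho-1}{\sqrt\rho+1}\quad(\kappa=4).
\]
In both cases $\kappa\gamma_\rho/\ln\rho\to1$ as $\rho\downarrow1$. So we can
fix $\rho$ and $\mu_0$ with
\begin{align}\label{par}
T'\ln\rho<\mu_0<\kappa\gamma_\rho T .
\end{align}
Let $h=T'/n_0$, $N=\lfloor h\ln m/\mu_0\rfloor$ and $\nu=N/h$. Thus
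$\nu\sim\ln m/\mu_0$. Constants in $O(\cdot)$ below do not depend on $m$.

\emph{A forest.} Represent a regular point $\varphi_h^f(y)$ by a path of $N$
vertices. They all carry the field $f$, and their labels from top to bottom
are $\varphi^f_{k/\nu}(y)$, $k=N,\dots,1$. If $n_0>1$, then $y$ is a convex
combination, with positive weights, of finitely many regular points with one
stage fewer. Represent these in the same way, and make the tops of their
paths the children of the bottom vertex. After $n_0$ stages we reach points
of $K$, which become leaves with arbitrary fields in $\F$.

Doing this for $z^1$ and $z^2$ gives two trees, with a branching pattern
fixed independently of $N$. Number the levels from $k=0$ at the leaves to
$k=n_0N$ at the roots, and give level $k$ the age $k/\nu$. Let $u^+$ be the
parent of a vertex $u$. Let $\alpha_{uv}$ be the convex weight of its child
$v$, equal to $1$ for an only child. For $u$ at level $k$,
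\begin{align}\label{labels}
z_u=\varphi^{f_u}_{1/\nu}\Big(\sum_v\alpha_{uv}z_v\Big)\quad(k\ge1),\qquad
z_{u^+}=\varphi^{f_u}_{1/\nu}(z_u)\quad(N\nmid k).
\end{align}

\emph{Masses and weights.} Add one more vertex $o$, the hub, with age $0$ and
any label in $K$. We define numbers $q_k$ and $p_k=\nu+q_k$, masses $\pi_u$
on the forest, and weights $w_{uv}$. Unlisted weights are zero. In the
recursions, $u$ is at level $k$ and $v$ is a child of $u$.

For $\kappa=4$, let $q_k=\nu/(\rho-1)$ if $N\nmid k$, let $q_k=1/N$ if
$N\mid k$ and $k<n_0N$, and let $q_{n_0N}=0$. Put
\[
\pi_v=\pi_up_k\alpha_{uv}/q_{k-1},\qquad w_{uv}=w_{vu}=\pi_up_k\alpha_{uv}.
\]
For $\kappa=2$, let all $q_k=0$, and put
\[
\pi_v=\rho\,\pi_u\alpha_{uv},\qquad w_{uv}=\nu\pi_u\alpha_{uv}.
\]
In this case also put $w_{ou}=\nu\pi_u$ for roots,
$w_{ou}=\nu\pi_u(1-1/\rho)$ for the other vertices of positive level, and
$w_{vo}=\nu\pi_v/\rho$ for leaves. In both cases incoming and outgoing
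weights have equal sums at each forest vertex, and therefore also at $o$.

Give the two roots equal masses, scaled so that $\min_u\pi_u=N$. The mass
ratio of child to parent equals $\rho$ except on a bounded number of edges,
where it lies between a positive constant and $O(N^2)$. There are $O(N)$
vertices. So the integers $m_u=\lceil\pi_u\rceil$ satisfy
\[
\sum_{u\ne o}m_u\le N^{O(1)}\rho^{\nu T'}=o(m)
\]
by \eqref{par}. Put $m_o=m-\sum_{u\ne o}m_u$.

\emph{The network.} Replace each vertex $u$ by a cluster $I_u$ of $m_u$
nodes, which inherit its age, its label and, for $u\ne o$, its field. The hub
has $m-o(m)$ nodes, so its fields can be chosen in $\F$ with $\bar f\to g$.
Set
\[
Q_{ij}=\frac{w_{uv}}{m_um_v}\qquad(i\in I_u,\ j\in I_v,\ i\ne j).
\]
Let $\mathcal C$ consist of the hub and leaf clusters. Add a large weight $W$
to $Q_{ij}$ for all distinct $i,j\in\mathcal C$, and choose the diagonal to
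make the row sums zero. Then $Q$ is irreducible and has zero column sums, so
$\xi_i=1/m$. It is symmetric if $\kappa=4$. Property (P1) holds.

Let $i\in I_u$ be at level $k\ge1$, and put
$\beta_u=\pi_u/m_u\in[1-1/N,1]$. For $\psi$ constant on clusters,
\begin{align}\label{row}
(Q\psi)_i=\beta_u\Big[p_k\sum_v\alpha_{uv}(\psi_v-\psi_u)
+q_k(\psi_{u^+}-\psi_u)\Big].
\end{align}
By \eqref{labels}, $\sum_v\alpha_{uv}(z_v-z_u)=-f_u(z_u)/\nu+O(\nu^{-2})$. If
$N\nmid k$, then also $z_{u^+}-z_u=f_u(z_u)/\nu+O(\nu^{-2})$. If $N\mid k$,
then $q_k\le1/N$, and the labels are bounded. Since $p_k-q_k=\nu$ and
$p_k=O(\nu)$, we get $(Qz)_i=-f_i(z_i)+O(1/N)$ in every case. Similarly,
\[
(Q\sigma)_i=-\beta_u,\qquad
\sum_jQ_{ij}(\sigma_j-\sigma_i)^2=\beta_u\frac{p_k+q_k}{\nu^2}=O(1/N).
\]
This proves (P2), whatever the value of $W$.

\emph{Connectivity.} Let $\psi\in\R^m$ vanish on $\mathcal C$. In
\[
m\,\mathcal E(\psi)=\sum_i|Q_{ii}|\psi_i^2-\sum_{i\ne j}Q_{ij}\psi_i\psi_j
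\]
the only cross terms join a parent cluster to a child cluster. For $i$ in the
parent and $j$ in the child, use
$2|\psi_i\psi_j|\le\rho^{-1/2}\psi_i^2+\rho^{1/2}\psi_j^2$. For $i\in I_u$ at
level $k\ge1$, the resulting coefficient of $\psi_i^2$ is at least
\begin{align*}
\beta_u\nu\big(1-\tfrac12\rho^{-1/2}-\tfrac12\rho^{1/2}\rho^{-1}\big)
&=\beta_u\nu\gamma_\rho &&(\kappa=2),\\
\beta_u\big[p_k(1-\rho^{-1/2})-q_k(\rho^{1/2}-1)\big]
&\ge\beta_u\nu\gamma_\rho &&(\kappa=4).
\end{align*}
In the second line, the bracket with $p_k=\nu+q_k$ decreases in $q_k$ and
equals $\nu\gamma_\rho$ at the largest value $q_k=\nu/(\rho-1)$.

Both sides of \eqref{gap} are unchanged when a constant is added to $\psi$,
and a variance is at most the mean square. So \eqref{gap} holds with constant
$(1-1/N)\nu\gamma_\rho$ for all $\psi$ that are constant on $\mathcal C$. As
$W\to\infty$, the connectivity increases to the best constant for such
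$\psi$, because every limit of normalized minimizers is constant on
$\mathcal C$. Thus $\gamma\ge(1-1/N)\nu\gamma_\rho-1$ for all large $W$. By
\eqref{par}, property (P3) follows for large $m$.

\emph{Tracking.} The construction is used through the following statement.
\begin{itemize}
\item[(P4)] Fix $t_1<T'$ and $\eta,\Lambda>0$, and let $m$ be large. Suppose
that a solution satisfies
\begin{align}\label{bar}
|x_i(t)-z_i|\le\zeta_i(t):=\eta+\Lambda(t-\sigma_i)^2
\end{align}
for all $i$ at $t=t_1$, and for $i\in\mathcal C$ throughout $[t_1,T']$. Then
every node of age $T'$ satisfies
$|x_i(T')-z_i|\le\eta e^{(L+1)(T'-t_1)}$.
\end{itemize}
Indeed, by (P2), uniformly for $i\notin\mathcal C$ and $t\in[t_1,T']$,
\[
(Q\zeta)_i=\Lambda\Big[-2(t-\sigma_i)(Q\sigma)_i
+\sum_jQ_{ij}(\sigma_j-\sigma_i)^2\Big]=\dot\zeta_i+o(1).
\]
So $Z_i=e^{(L+1)(t-t_1)}\zeta_i$ satisfies $\dot Z_i\ge LZ_i+(QZ)_i+\eta/2$
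off the core. By (P2) again, $E_i=|x_i-z_i|$ satisfies \eqref{dini} there
with $\epsilon=\eta/2$. A positive maximum of $E_i-Z_i$ can occur only off
the core, and at such a node $(Q(E-Z))_i\le0$. Hence
$V=\max(0,\max_i(E_i-Z_i))$ satisfies $\frac{d^+}{dt}V\le LV$ and
$V(t_1)=0$. Thus $V\equiv0$, which proves (P4). The threshold on $m$ does not
depend on $W$ or on the solution.

\paragraph{When the networks are bounded.}
Theorem~\ref{t1} becomes an a priori estimate once the solutions are known to
enter a fixed ball. Call a class of networks \emph{uniformly dissipative} if
there is $R$ such that, for each $r$, there are $M$ and $t_r$ with the
following property: in every network of the class, every solution starting in
$B_r$ lies in $B_M$ for $t\ge0$ and in $B_R$ for $t\ge t_r$. We compare this
with a condition on the uncoupled nodes.
\begin{itemize}
\item[(T)] There is $R$ such that, for each $r$, some tube with
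$K_0\supset B_r$ satisfies $K_t\subset B_R$ for all large $t$.
\end{itemize}
By (B), condition (T) makes the class of all networks uniformly dissipative.

Conversely, suppose that the symmetric networks with $\gamma\ge\gamma_0$ are
uniformly dissipative. Fix $r$, truncate to the corresponding $B_M$, and put
$K=B_r$. The truncated family has the tube $B_{r+bt}$, so $\Phi_t(K)$ is
defined for it. Let $z\in\Phi_{T'}(K)$ be regular. Apply the construction
with $\kappa=4$, $z^1=z^2=z$, and any $T>T'$ and $g$. For large $m$, (P3)
gives $\gamma\ge\gamma_0$.

Take $0<t_1<T'$, and let $x_i(t_1)$ be the point of $K$ nearest to $z_i$. The
solution of the original network stays in $B_M$, so it also solves the
truncated one. By \eqref{haus},
\[
|x_i(t_1)-z_i|\le b\sigma_i\le2bt_1+\frac{b}{4t_1}(t_1-\sigma_i)^2 .
\]
On the core, $|x_i(t)-z_i|\le M+r$. So the hypothesis of (P4) holds with
$\eta=2bt_1$ and $\Lambda=b/(4t_1)+(M+r)/t_1^2$. After running for time
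$T'-t_1$, some node is within $2bt_1e^{(L+1)T'}$ of $z$.

Letting $t_1\to0$ gives $z\in B_M$, and $z\in B_R$ if $T'>t_r$. By density
the same holds for all of $\Phi_{T'}(K)$. This tube lies in $B_M$, so it is
also a tube for the original family. We have proved the following.

\begin{theorem}\label{t2}
The following statements are equivalent.
\begin{itemize}
\item[(i)] The family $\F$ satisfies {\rm(T)}.
\item[(ii)] The class of all networks with nodes in $\F$ is uniformly
dissipative.
\item[(iii)] For some $\gamma_0$, the symmetric networks with nodes in $\F$
and $\gamma\ge\gamma_0$ are uniformly dissipative.
\end{itemize}
When they hold, every network quasi synchronizes from every initial state and
for every $c>0$, and Theorem~\ref{t1} applies with
$\omega\le2\sup_{f\in\F,\,y\in B_R}|f(y)|$.
\end{theorem}

\begin{remark}
Condition (T) holds if some convex, radially unbounded $C^1$ function $V$
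satisfies $\sup_{f\in\F}\nabla V\cdot f<0$ outside a ball: take slowly
shrinking sublevel sets. This includes uniform strict semi-passivity with
output $x$, where $V=|x|^2/2$.

Condition (T) is strictly weaker. Consider
\[
\dot y_1=-y_1+\beta_1,\qquad \dot y_2=(y_1^2-1)y_2+\beta_2,\qquad
|\beta_1|,|\beta_2|\le\tfrac12 .
\]
Let $(Y_1,Y_2)$ be the solution with $\beta_1=\beta_2=1/2$ starting at
$(r,r)$. The rectangles $|y_k|\le Y_k(t)$ form a tube, and
$(Y_1,Y_2)\to(1/2,2/3)$. So (T) holds with $R=1$.

However, no compact convex set containing $B_5$ is forward invariant. Its
upper boundary $y_2=H(y_1)$ would be concave, with $H(1)>0$ and $H(5)\ge0$,
so that $H(3)\ge H(1)/2$. The trajectory from $(3,H(3))$ with $\beta=0$ would
force $H(1)\ge e^4H(3)/3$, a contradiction. These fields are not globally
QUAD either, since their Jacobians have the unbounded eigenvalue $y_1^2-1$.
\end{remark}

\paragraph{The exact error.}
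Assume (T). Let $S_g$ be the union of the bounded complete trajectories of
$g$, and put $S=\bigcup_{g\in\G}S_g$. By (B), every $S_g$ is a nonempty
subset of $B_R$. Define
\begin{align}\label{D}
D(T)=\sup_{s\in S}\ \diam\Phi_T(\{s\}).
\end{align}
This function depends only on $\F$.

Truncate to a ball $B_M$ containing a tube from (T) with $K_0\supset B_R$. By
\eqref{haus}, $D$ is Lipschitz. It is also nondecreasing. Indeed, along a
bounded complete trajectory, (B) gives $s(0)\in\Phi_h(\{s(-h)\})$, so that
$\Phi_t(\{s(0)\})\subset\Phi_{t+h}(\{s(-h)\})$ by minimality.

\emph{Upper bound.} Fix $T,\varepsilon>0$. We claim that there are $\gamma_0$
and $t_*$ such that
\begin{align}\label{up}
\Delta(x(0))\le D(\tau)+\varepsilon
\end{align}
whenever $\gamma\ge\gamma_0$, $\tau\le T$, and the solution lies in $B_M$ on
$[-t_*,\infty)$.

Otherwise there is a sequence of counterexamples to which (A) applies. Pass
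to a subsequence along which $\tau\to\tau_*$ and $\bar x$ converges to a
bounded complete trajectory $s(\cdot)$. Take $T'\in(\tau_*,T+1]$. Let $y$
solve the same network with $y_i(-T')=s(-T')$ for all $i$. By (B), $y(0)$
lies in $\Phi_{T'}(\{s(-T')\})$, so $\Delta(y(0))\le D(T')$. By \eqref{comp},
\[
\max_i|x_i(0)-y_i(0)|\le e^{LT'}
\Big(\sum_j\xi_j|x_j(-T')-s(-T')|+2M\chi(T')\Big).
\]
The right side tends to zero by (A) and (C). Hence
$\limsup\Delta(x(0))\le D(T')$ along the sequence. Letting
$T'\downarrow\tau_*$ and using the continuity of $D$ gives a contradiction.
This proves \eqref{up}. A solution starting in $B_r$ lies in $B_R\subset B_M$
from time $t_r$ on, so the same bound holds for it at all times
$t\ge t_r+t_*$.

\emph{Lower bound.} Choose $T'<T$, a field $g\in\G$, a bounded complete
trajectory $s(\cdot)$ of $g$, and regular points
$z^1,z^2\in\Phi_{T'}(\{s(0)\})$ with
\[
|z^1-z^2|>D(T)-\varepsilon/2 .
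\]
Apply the construction with $K=\{s(0)\}$, and define $\eta$ by
$\eta e^{(L+1)(T'+1)}=\varepsilon/4$.

Consider solutions that lie in $B_M$ on $[-2,\infty)$. For
$i,j\in\mathcal C$, the derivative of $x_i-x_j$ is $-W|\mathcal C|(x_i-x_j)$
plus terms bounded independently of $W$. For each $m$ we can therefore take
$W$ so large that $|x_i-x_j|\le\eta/8$ for $t\ge-1$. Since
$|\mathcal C|/m\to1$, for large $m$ every core node is within $\eta/4$ of
$\bar x$ for $t\ge-1$.

Suppose in addition that $|\bar x(0)-s(0)|\le\eta/4$. As
$|\dot{\bar x}|\le b$, core nodes then satisfy
\[
|x_i(t)-s(0)|\le\frac\eta2+b|t|\le\eta+\frac{b^2t^2}{2\eta}\qquad(t\ge-1).
\]
At $t=-1$, every node has $|x_i-z_i|\le2M$. So (P4) applies with $t_1=-1$ and
$\Lambda=2M+b^2/(2\eta)$. For large $m$ we obtain
\begin{align}\label{low}
|\bar x(0)-s(0)|\le\eta/4\quad\Longrightarrow\quad
\Delta(x(T'))\ge D(T)-\varepsilon .
\end{align}

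Given $t_0\ge2$, start all nodes at $s(-t_0)$ at time $-t_0$. This solution
stays in $B_M$, and \eqref{mean} gives $\|x-\bar X\|_\xi\le b/\gamma\to0$.
Since $\bar f\to g$, Gronwall's inequality gives $\bar x(0)\to s(0)$. So
\eqref{low} applies for large $m$.

Finally, suppose that $g$ has only one bounded complete trajectory, which is
then an equilibrium $s$. For large $m$, every solution satisfies
$|\bar x(t)-s|\le\eta/4$ at all large times, since otherwise (A) would
produce a second bounded complete trajectory. So \eqref{low} applies after
every large time shift.

Together, these bounds give the main result.

\begin{theorem}\label{t3}
Assume {\rm(T)}. Let $\kappa\in\{2,4\}$ and $T,\varepsilon>0$, and define
$\tau$ and $D$ by \eqref{tau} and \eqref{D}.
\begin{itemize}
\item[(a)] There is $\gamma_0$, and for each $r$ a time $t_0$, with the
following property. In every network with $\gamma\ge\gamma_0$ and
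$\tau\le T$, reversible if $\kappa=4$, all solutions starting in $B_r$
satisfy
\[
\Delta(x(t))\le D(\tau)+\varepsilon\qquad(t\ge t_0).
\]
\item[(b)] For every $t_0$ and all sufficiently large $m$, there is an
$m$-node network with $\xi_i=1/m$ and $\gamma\ge\ln m/(\kappa T)$, symmetric
if $\kappa=4$, in which a solution starting from a synchronized state in
$B_R$ satisfies
\[
\Delta(x(t))\ge D(T)-\varepsilon\qquad\text{for some }t\ge t_0 .
\]
\item[(c)] If every $g\in\G$ has only one bounded complete trajectory, the
networks in {\rm(b)} can be chosen so that every solution satisfies
\[
\liminf_{t\to\infty}\Delta(x(t))\ge D(T)-\varepsilon .
\]
\end{itemize}
\end{theorem}

For symmetric coupling, parts (a) and (b) and the monotonicity of $D$ give
the gain needed for a prescribed tolerance.

\begin{col}
Assume {\rm(T)}, and consider symmetric networks with
\[
c\lambda\ge\frac{\ln m}{4T}.
\]
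If $D(T)<\delta$, there are $m_0$ and $t_0$ such that all these networks with
$m\ge m_0$ satisfy $\Delta(x(t))\le\delta$ for $t\ge t_0$, from all initial
states in $B_R$. If $D(T)>\delta$, no such $m_0$ and $t_0$ exist.
\end{col}

\begin{remark}\label{sharp}
Let $\F$ consist of the scalar fields $-y+1$ and $-y-1$. Then
\[
\Phi_T(\{s\})=e^{-T}s+(1-e^{-T})[-1,1],\qquad D(T)=2(1-e^{-T}),
\]
and part (c) applies. For bounded $\tau$, the worst ultimate error of large
symmetric networks with connectivity at least $\gamma$ is therefore
$2(1-m^{-1/(4\gamma)})+o(1)$.

In the networks of part (c), $\delta=\limsup\Delta(x(t))$ satisfies
$\delta\ge D(T)-\varepsilon$ and $\omega\le2+\delta$. Hence
\[
\frac{\delta}{\omega\tau}\ge\frac{D(T)-\varepsilon}{(2+D(T))\,T}.
\]
The right side tends to $1$ as $\varepsilon\to0$ and then $T\to0$. So neither
leading constant in Theorem~\ref{t1} can be lowered.
\end{remark}

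\begin{remark}
For identical nodes, $\Phi_T(\{s\})$ is a single point and $D\equiv0$. This
agrees with the fact that $\gamma>L$ gives complete synchronization for every
$m$, by the argument of \cite{LuChen}. If instead two fields $f,f'$ differ at
some $s\in S$, then $D(t)\ge|\varphi_t^f(s)-\varphi_t^{f'}(s)|>0$ for small
$t>0$, so $D$ is positive on $(0,\infty)$. A small pairwise error then
requires connectivity of order $\ln m$. The weighted norm does not detect
this, since $\limsup\|x-\bar X\|_\xi\le b/\gamma$ for every $m$.
\end{remark}

\paragraph{Unstable nodes.}
The same law holds when, as in \cite{Kim,LS}, only the averaged field is
dissipative. Drop (T). Assume that $\F$ has a common Lipschitz constant $L$
on $\R^n$, and that a ball $B_R$ absorbs every bounded set under the flow of
some $g\in\G$. Exponentially growing balls form tubes, so
\[
D_g(T)=\sup_{s\in S_g}\diam\Phi_T(\{s\})
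\]
is defined. Fix $r\ge R+1$ and $T$. We show that solutions starting in $B_r$
stay in one fixed ball if $\tau\le T$, $\gamma$ is large, and $\bar f$ is
near $g$.

Choose $t_1>0$ and $r_1$ with $\varphi^g_{t_1}(B_r)\subset B_{r-1}$ and
$\varphi^g_t(B_r)\subset B_{r_1-1}$ for $0\le t\le t_1$. Let $b$ bound the
fields on $B_{r_1}$. As long as $\bar x\in B_{r_1}$, we have
$|f_i(x_i)|\le b+L|x_i-\bar x|$, and \eqref{mean} gives
\[
\|x-\bar X\|_\xi\le re^{-(\gamma-L)t}+\frac{b}{\gamma-L}.
\]
The integral of $|\dot{\bar x}-g(\bar x)|$ over an interval of length at most
$t_1$ is then at most
\[
\frac{L(r+bt_1)}{\gamma-L}+t_1\sup_{B_{r_1}}|\bar f-g|,
\]
which we make smaller than $e^{-Lt_1}$. Gronwall's inequality and induction
give $\bar x(kt_1)\in B_r$ for all integers $k\ge0$, and
$\bar x(t)\in B_{r_1}$ for all $t\ge0$. For large $\gamma$ it follows that
$\sum_j\xi_j|x_j|\le r_2:=r_1+r+1$.

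Put $Y(t)=\max_i|x_i(t)|$ and $T_1=T+1$. Apply \eqref{comp} with $y\equiv0$
and $\epsilon=b$. This gives $Y\le e^{LT_1}(r+bT_1)$ on $[0,T_1]$, and
\[
Y(t+T_1)\le e^{LT_1}\big(r_2+\chi(T_1)Y(t)+bT_1\big).
\]
By (C), $e^{LT_1}\chi(T_1)\le1/2$ for large $\gamma$. So $Y$ is bounded by a
constant $M$ independent of the network.

Enlarge $B_M$ to contain $\Phi_t(\{s\})$ for $s\in S_g$ and $t\le T+1$, and
truncate to it. The derivations of the upper and lower bounds used (T) only
to supply such a ball. In the upper bound, take the counterexamples with
$\bar f\to g$, so that the limit trajectory lies in $S_g$. In the lower
bound, the constructed networks already satisfy $\tau\le T$,
$\gamma\to\infty$ and $\bar f\to g$. This proves the last result.

\begin{theorem}\label{t4}
Let $\F$ have a common global Lipschitz constant, let $B_R$ absorb bounded
sets under $g\in\G$, and fix $r\ge R+1$. Then Theorem~\ref{t3} holds without
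{\rm(T)} for solutions starting in $B_r$, with $D_g$ in place of $D$ and with
the following changes. In {\rm(a)}, $\bar f$ is restricted to a neighbourhood
of $g$ which, like $\gamma_0$, depends on $r$, $T$ and $\varepsilon$. In
{\rm(b)}, the networks satisfy $\bar f\to g$. In {\rm(c)}, uniqueness is
required only for $g$.
\end{theorem}

\section{Conclusions}
Under strong coupling, the size and connectivity of a heterogeneous network
enter its worst pairwise error through the single time
$\tau=\ln(1/\underline\xi)/(\kappa\gamma)$. That error is the largest
diameter reached in time $\tau$ by a minimal convex tube starting at a point
of an attractor of the averaged dynamics. The same tubes decide whether the
networks are uniformly dissipative.

Theorem~\ref{t1} is explicit for every network, whereas Theorems~\ref{t3}
and~\ref{t4} are asymptotic and give no rate. The extremal networks are
weighted, and a particular graph may do much better. Outside case (c), the
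lower bound concerns guarantees whose settling time is independent of the
network.

\end{document}
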